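\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,array}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inndiag}{\operatorname{Inndiag}}
\newcommand{\Vo}{\operatorname{Vo}}

\begin{document}

\title[The order and the vanishing spectrum of a simple group]{On finite groups with the order and the vanishing spectrum of a simple group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element of a finite group is called vanishing if it is a zero of some irreducible complex character. A finite simple group is known to be determined by its order together with the set of orders of all its elements. We prove that the orders of the vanishing elements suffice in place of the latter set. This answers Problem 19.30 of the Kourovka Notebook in the affirmative.

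The proof is based on a study of the primes with cyclic Sylow subgroups. For an arbitrary group with a single nonabelian composition factor, we give a condition under which either this factor is a normal subgroup or the prime graph has a vertex adjacent to all such primes.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite. For a group $G$, let $\pi(G)$ be the set of primes dividing $|G|$ and let $\omega(G)$ be its spectrum, that is, the set of its element orders. An element $g\in G$ is \emph{vanishing} if $\chi(g)=0$ for some irreducible complex character $\chi$ of $G$. We call the set $\Vo(G)$ of orders of vanishing elements the \emph{vanishing spectrum} of $G$.

The following theorem was conjectured by Shi in 1987. Its proof was completed by Vasil'ev, Grechkoseeva and Mazurov.

\begin{theoremA}[\cite{VGM}]
If $L$ is a simple group, $|G|=|L|$ and $\omega(G)=\omega(L)$, then $G\simeq L$.
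\end{theoremA}

Foroudi Ghasemabadi, Iranmanesh and Mavadatpour \cite{GIM} conjectured that the spectrum can be replaced here by the vanishing spectrum, and this question is Problem 19.30 of \cite{Kou}. The closest earlier result known to us is the following.

\begin{theoremB}[\cite{GIA}]
Let $L$ be a sporadic or alternating simple group, a simple group $L_2(p)$ with $p$ prime, or a simple group with $|\pi(L)|\in\{3,4\}$. If $|G|=|L|$ and $\Vo(G)=\Vo(L)$, then $G\simeq L$.
\end{theoremB}

Some further groups of Lie type have also been treated. For instance, $Sz(q)$ and $F_4(2^n)$ are handled in \cite{KB} under the assumption that a suitable maximal torus has prime order. We deal with all groups of Lie type and so prove the conjecture in full.

\begin{theorem}\label{t:main}
Let $L$ be a finite simple group and let $G$ be a finite group such that $|G|=|L|$ and $\Vo(G)=\Vo(L)$. Then $G\simeq L$.
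\end{theorem}

If $L$ is of Lie type, then all its nonidentity elements are vanishing, and so $\omega(L)\subseteq\omega(G)$. The difficulty lies in the reverse inclusion, since the hypothesis gives no direct information on the nonvanishing elements of $G$. A priori, we do not even know the prime graph $GK(G)$, in which distinct primes $r,s\in\pi(G)$ are adjacent when $rs\in\omega(G)$.

Call $r\in\pi(G)$ a \emph{cyclic prime} of $G$ if the Sylow $r$-subgroups of $G$ are cyclic. Our first step is to show that a cyclic prime of $L$ has the same neighbors in $GK(G)$ and $GK(L)$. Here we use characters of defect zero, following Dolfi, Pacifici, Sanus and Spiga \cite{DPSS}. We then deduce that $G$ has a normal series
\begin{equation}\label{e:series}
1\leqslant K<H\leqslant G,
\end{equation}
in which $K$ is the solvable radical and $G/K$ is almost simple with socle $S=H/K$.

For a group with such a series, let $N$ be the last term of its derived series, so that $H=NK$. We say that a chief factor of $G$ is \emph{$N$-central} if $N$ centralizes it. The equality $|G|=|L|$ will force all chief factors below $K$ to be $N$-central. The passage to Theorem A is then provided by the next result, in which no simple group $L$ is involved.

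\begin{theorem}\label{t:vertex}
Let $G$ be a group with a series \eqref{e:series}, and suppose that every chief factor of $G$ below $K$ is $N$-central.
\begin{enumerate}
\item[(i)] If $z\in\pi(N\cap K)$, then $z$ is not a cyclic prime of $G$, and $z$ is adjacent in $GK(G)$ to every cyclic prime of $G$.
\item[(ii)] If $N\cap K=1$ and $S$ is of Lie type, then every element of $\omega(G)$ divides an element of $\Vo(G)$.
\end{enumerate}
\end{theorem}

The idea behind (i) is due to Grechkoseeva and Vasil'ev \cite{GV}. They showed that certain extensions of a simple group create a vertex adjacent to all others, which cannot exist in the prime graph of a simple group of Lie type. Among their tools are the Frattini argument for cyclic Sylow subgroups and the centralizers of field automorphisms. We apply these tools to the part of $G$ below $S$ rather than above it, and we only ask for adjacency to the cyclic primes, as this is what the vanishing spectrum detects.

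\section{Proof of Theorem \ref{t:vertex}}

Simple groups are named as in \cite{Atlas}. A sign $\varepsilon$ in $L_n^\varepsilon(q)$ or $E_6^\varepsilon(q)$ distinguishes the untwisted group ($+$) from the twisted one ($-$). The Tits group is counted among the groups of Lie type. In order that every such group have a single characteristic, we regard $L_2(4)$, $L_3(2)$, $S_4(2)'$, $U_4(2)$, $G_2(2)'$, ${}^2G_2(3)'$ as $L_2(5)$, $L_2(7)$, $L_2(9)$, $S_4(3)$, $U_3(3)$, $L_2(8)$ respectively. The order of a Sylow $s$-subgroup of $G$ is written as $|G|_s=s^{\nu_s(G)}$. Note that an element is vanishing whenever its image in some quotient is vanishing.

\begin{lemma}\label{l:defect}
Let $S$ be a nonabelian simple group and $r\in\pi(S)$. If $S$ is of Lie type or $r$ is a cyclic prime of $S$, then $S$ has an irreducible character of $r$-defect zero.
\end{lemma}

\begin{proof}
By \cite[Corollaries 1 and 2]{GO}, such a character can be missing only if $r\leqslant3$ and $S$ is one of certain sporadic or alternating groups, none of which is of Lie type or has a cyclic Sylow $r$-subgroup.
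\end{proof}

\begin{lemma}\label{l:block}
Suppose that a normal subgroup $A$ of $G$ has an irreducible character $\theta$ of $r$-defect zero. If $g\in G$ and $r$ divides $|\langle g\rangle\cap A|$, then $g$ is vanishing.
\end{lemma}

\begin{proof}
Let $\chi$ be an irreducible character of $G$ over $\theta$. The defect groups of the $r$-block of $\chi$ meet $A$ trivially \cite[Theorem 9.26]{Nav}. Hence none of them contains the $r$-part of $g$, and $\chi(g)=0$ by \cite[Corollary 5.9]{Nav}.
\end{proof}

\begin{lemma}\label{l:cyclic}
Let $r$ be a cyclic prime of $G$ and suppose that $r\in\Vo(G)$. Then $O_r(G)=1$ and every element of $G$ of order divisible by $r$ is vanishing.
\end{lemma}

\begin{proof}
Assume that $O_r(G)\neq1$. Then every element $x$ of order $r$ generates a normal subgroup. By Clifford's theorem, the value of an irreducible character at $x$ is a positive multiple of a nonempty sum of fewer than $r$ distinct $r$th roots of unity. Such a sum is nonzero, contrary to $r\in\Vo(G)$.

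Let $B=O_{r'}(G)$ and let $A/B$ be a minimal normal subgroup of $G/B$. Since $r$ is cyclic and divides $|A/B|$, the group $A/B$ is simple and $A$ contains all elements of order $r$ of $G$. By Lemma \ref{l:block}, it is enough to find an irreducible character of $A$ of $r$-defect zero. If $A/B$ is nonabelian, Lemma \ref{l:defect} provides one.

Otherwise $A=B\langle x\rangle$ with $|x|=r$, and $C_B(x)\neq B$ because $O_r(G)=1$. Every $x$-invariant class of $B$ meets $C_B(x)$, and a proper subgroup cannot meet all classes. So $x$ moves a class of $B$ and, by Brauer's permutation lemma, an irreducible character $\theta$ of $B$. Then $\theta^A$ is the required character.
\end{proof}

\begin{lemma}\label{l:position}
Let $G$ have a series \eqref{e:series} and let $r$ be a cyclic prime of $G$.
\begin{enumerate}
\item[(i)] If $r\in\pi(K)$, then $r$ is adjacent to all other primes of $\pi(S)$.
\item[(ii)] If $r\notin\pi(H)$, then $S$ is of Lie type, and $r$ is adjacent to $2$, to the characteristic of $S$, and to every prime divisor of the order of the Schur multiplier of $S$. Any two cyclic primes outside $\pi(H)$ are adjacent.
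\item[(iii)] If some $s$-chief factor of $G$ below $K$ is $N$-central, then $s$ is adjacent to all other primes of $\pi(S)$.
\item[(iv)] If a chief factor $V$ of $G$ below $K$ is not $N$-central, then $S$ is a section of $GL(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $R$ be a Sylow $r$-subgroup of $K$. Then $G=KN_G(R)$ by the Frattini argument, and $N_G(R)/C_G(R)$ is abelian. Hence $H\leqslant KC_G(R)$.

(ii) As $r$ divides $|\Out S|$ but not $|S|$, the group $S$ is of Lie type and $G/K$ contains a field automorphism of order $r$ \cite[Theorem 7.1.2]{GLS}. Its centralizer in $S$ involves a group $S_0$ of the same type over a subfield \cite[Proposition 4.9.1]{GLS}, so $r$ is adjacent to all primes of $\pi(S_0)$. This set contains $2$ and the characteristic. It also contains $3$, unless $S$ is a Suzuki group, in which case the multiplier is a $2$-group. If a prime $z>3$ divides the order of the multiplier, then $S=L_n^\varepsilon(u)$ with $z\leqslant n$, and $z\in\pi(S_0)$ because $S_0$ involves $A_n$. The last claim holds since $\Out S$ is solvable with cyclic Hall $\pi(S)'$-subgroups.

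(iii) For $t\in\pi(S)$, there is a $t$-element in $N\setminus K$, and it centralizes the given factor.

(iv) The group $N/C_N(V)$ is nontrivial and perfect, and $S$ is the only nonabelian composition factor of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vertex}]
The perfect group $N$ stabilizes a normal series of $K$, so it centralizes $K$. Thus $N$ is quasisimple with center $N\cap K$.

(i) The prime $z$ divides the order of the Schur multiplier of $S$. Therefore $z\in\pi(S)$ and $z$ is not cyclic. Let $r$ be a cyclic prime of $G$. If $r\in\pi(S)$, then $rz\in\omega(N)$. Otherwise $r$ is adjacent to $z$ by (i) or (ii) of Lemma \ref{l:position}.

(ii) Here $N\simeq S$. Let $g\in G$. If $\langle g\rangle\cap N\neq1$, then $g$ is vanishing by Lemmas \ref{l:defect} and \ref{l:block}. Suppose that $\langle g\rangle\cap N=1$. Then $|g|$ is the order of $gN$ in $G/N$, so it divides $|gx|$ for all $x\in N$. Every coset of $S$ in $\Aut S$ contains an element having a nontrivial power in $S$ \cite[Corollary 2.11]{BGH}. Choose $x\in N$ so that $gxK$ is such an element. By the same two lemmas, $gxK$ is vanishing in $G/K$, and hence $|gx|\in\Vo(G)$.
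\end{proof}

\section{Cyclic Hall subgroups and orders of modules}

In this section we collect the estimates needed to control the chief factors below $K$.

\begin{lemma}\label{l:artin}
If $L$ is a simple group of Lie type in characteristic $p$ and $s$ is a prime, then $|L|_s^2<|L|<|L|_p^3$ and $|L|_s<2|L|_p$.
\end{lemma}

\begin{proof}
See \cite[Section 3]{KLST}. The inequality $|L|_s>|L|_p$ occurs only for $L_2(q)$ with $|L|_s=q+1$ and for $U_3(3)$ with $|L|_2=32$.
\end{proof}

In the next two proofs, if $S$ is of Lie type in characteristic $v$, then $\ell$ is the rank of the ambient algebraic group and $u=v^a$ is the field parameter. For the Suzuki--Ree groups, this means that the field has order $u^2$.

\begin{lemma}\label{l:defining}
Let $S$ be a simple group of Lie type in characteristic $v$. If $V$ is an elementary abelian $v$-group and $S$ is a section of $GL(V)$, then $|V|\cdot|S|_v^2\geqslant|\Aut S|$.
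\end{lemma}

\begin{proof}
The order formulas give $|\Inndiag S|\leqslant |S|_v^2u^\ell$. They also provide an integer $h\geqslant\ell+1$ such that all primitive prime divisors of $v^{ah}-1$ divide $|S|$. We can take $h\geqslant \ell+2$ for the types $D_4$, ${}^3D_4$ and for the Suzuki--Ree groups.

By Zsigmondy's theorem, $|V|\geqslant u^h$. This remains true when there is no primitive divisor: then either $S=L_2(v)$, or $u^h=2^6$ and $S$ is one of $L_2(8)$, $L_3(4)$, $L_6(2)$, $S_6(2)$, $O_8^+(2)$, none of which is a section of $GL_5(2)$.

The index of $\Inndiag S$ in $\Aut S$ is at most $2a$, except that it equals $6a$ for $D_4$ and $3a$ for ${}^3D_4$. So it does not exceed $u^{h-\ell}$ unless $S=O_8^+(2)$. In the last case, $|\Aut S|=1045094400<2^6\cdot2^{24}$.
\end{proof}

\begin{lemma}\label{l:cross}
Suppose that an almost simple group with socle $S$ has a cyclic Hall subgroup $T$ of odd order $k$. Let $s$ be a prime such that $S$ is a section of $GL_d(s)$ but is not of Lie type in characteristic $s$. Then either $k\leqslant 2d+1$, or $S=J_1$, $k=19$, $s=11$ and $d\geqslant7$.
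\end{lemma}

\begin{proof}
By the Feit--Tits theorem \cite{FT}, in the form given in \cite{KL89}, one of the following holds:
\begin{enumerate}
\item[(a)] $S$ has a nontrivial projective representation of degree at most $d$ in characteristic $s$;
\item[(b)] $S$ is of Lie type in characteristic $2$ and embeds in $Sp_{2m}(2)$, where $u^\ell\leqslant2^m\leqslant d$.
\end{enumerate}

Let $T\leqslant S$. In case (b), we have $k\leqslant 2d$, since element orders in $Sp_{2m}(2)$ are at most $2^{m+1}$ \cite[Section 2]{GMPS}. Assume (a). If $S=A_m$ and $k>1$, then $k$ is a prime not exceeding $m$, while $d\geqslant m-2$ for $m\geqslant9$ and $d\geqslant3$ for $m=7,8$ \cite[Proposition 5.3.7]{KL}. For sporadic groups the claim follows from \cite{Atlas} and the minimal degrees in \cite{Jan}, and this is where $J_1$ appears.

For groups of Lie type, we use the bounds for element orders \cite[Section 2]{GMPS}, the orders of maximal tori, and the Landazuri--Seitz bounds \cite[Theorem 5.3.9]{KL}. They give
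\[
\begin{array}{l|c|c}
S& k\text{ is at most}& d\text{ is at least}\\ \hline
L_2(u),\ S_{2\ell}(u),\ u\text{ odd}&u^\ell&(u^\ell-1)/2\\
\text{other linear}&(u^{\ell+1}-1)/(u-1)&u^\ell-1\\
\text{unitary}&u^\ell+u&(u^{\ell+1}-u)/(u+1)\\
\text{other classical}&2u^\ell&u^\ell\\
\text{exceptional}&(u+1)^\ell&(u+1)^\ell/2
\end{array}
\]
unless $S$ is one of $L_2(9)$, $L_3(4)$, $U_4(3)$, $S_6(2)$, $O_8^+(2)$, $G_2(4)$, ${}^3D_4(2)$, $Sz(8)$, ${}^2F_4(2)'$. For the first five of these groups $k\leqslant7$ and $d\geqslant3$, and for the other four $k\leqslant13$ and $d\geqslant8$. In every case $k\leqslant2d+1$.

Now let $c=|T:T\cap S|>1$. Then $(c,|S|)=1$: for a common prime divisor $r$, the group $S$ would be $r$-nilpotent by Tate's theorem \cite[IV.4.7]{Hup}. So $S$ is of Lie type, $T$ contains a field automorphism of order $c$, and $T\cap S$ lies in a maximal torus of the corresponding group with parameter $u^{1/c}$. If $S=Sz(8)$, then $k\leqslant15$ and $d\geqslant8$. Otherwise $k\leqslant c(u^{1/c}+1)^\ell\leqslant u^\ell$, and $u^\ell\leqslant2d+1$ by (b) or by the table above.
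\end{proof}

For the rest of the section, $L$ is a simple group of Lie type in characteristic $p$ over a field of order $q$. For $e\geqslant3$ and an integer $x$ with $|x|>1$, let $k_e(x)$ be the greatest divisor of $x^e-1$ coprime to $x^i-1$ for all $0<i<e$.

We say that $L$ is of the \emph{first kind} if it appears in Table \ref{tab:1}. That table defines a number $a_1$ and a prime $s_0$, and we put $b_1=a_1$. All other groups are of the \emph{second kind}, and for them Table \ref{tab:2} defines pairs $(a_1,b_1)$ and $(a_2,b_2)$. In the row marked $(*)$, we also define a third pair
\[
(a_3,b_3)=\bigl(k_{n-1}(q),\,q(q^2-1)(q^{n-1}-1)\bigr).
\]

\begin{table}[ht]
\caption{Groups of the first kind}\label{tab:1}
\centering\small\renewcommand{\arraystretch}{1.2}
$\begin{array}{|l|l|l|}\hline
L&a_1&s_0\\ \hline
L_2(q),\ q\text{ prime}&q&2\\
L_2(q),\ q\text{ even}&q+1&2\\
L_2(q),\text{ other }q&\text{the odd one of }(q\pm1)/2&2\\
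L_3(q)&k_3(q)&3\text{ if }3\mid q-1;\text{ else the largest prime}\\
&&\text{dividing }q-1\\
U_3(q)&k_6(q)&p\\
S_4(q)&k_4(q)&\text{an odd prime dividing }q^2-1;\ 3\text{ if }q=3\\
{}^3D_4(q)&k_{12}(q)&\text{a prime dividing }k_6(q);\ 7\text{ if }q=2\\
L_n(2),\ n=6,7&31,\ 127\text{ respectively}&3\\
S_6(2),\ O_8^+(2)&7&3\\
S_8(2),\ O_8^-(2)&17&3\\
{}^2F_4(2)'&13&5\\ \hline
\end{array}$
\end{table}

\begin{table}[ht]
\caption{Groups of the second kind; here $\delta=|\Inndiag L:L|$}\label{tab:2}
\centering\footnotesize\renewcommand{\arraystretch}{1.35}\setlength{\arraycolsep}{3pt}
$\begin{array}{|l|c|c|c|c|}\hline
L&a_1&b_1&a_2&b_2\\ \hline
L_n^\varepsilon(q),\ n\geqslant4&k_n(\varepsilon q)&\frac{q^n-\varepsilon^n}{(q-\varepsilon)\delta}&k_{n-1}(\varepsilon q)&(q^{n-1}-\varepsilon^{n-1})/\delta\\
S_{2n}(q),O_{2n+1}(q),\ n\text{ odd}&k_{2n}(q)&(q^n+1)/\delta&k_n(q)&(q^n-1)/\delta\\
S_{2n}(q),O_{2n+1}(q),\ n\text{ even }(*)&k_{2n}(q)&(q^n+1)/\delta&k_{2n-2}(q)&q(q^2-1)(q^{n-1}+1)\\
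O_{2n}^+(q),\ n\text{ odd}&k_n(q)&(q^n-1)/\delta&k_{2n-2}(q)&(q^{n-1}+1)(q+1)/\delta\\
O_{2n}^+(q),\ n\text{ even}&k_{n-1}(q)&\frac{(q^{n-1}-1)(q-1)}{\delta}&k_{2n-2}(q)&(q^{n-1}+1)(q+1)/\delta\\
O_{2n}^-(q)&k_{2n}(q)&(q^n+1)/\delta&k_{2n-2}(q)&(q^{n-1}+1)(q-1)/\delta\\
G_2(q)&k_3(q)&q^2+q+1&k_6(q)&q^2-q+1\\
F_4(q)&k_{12}(q)&a_1&k_8(q)&q^4+1\\
E_6^\varepsilon(q)&k_9(\varepsilon q)&a_1&k_{12}(q)&a_2(q^2+\varepsilon q+1)\\
E_7(q)&k_7(q)&(q^7-1)/\delta&k_{14}(q)&(q^7+1)/\delta\\
E_8(q)&k_{30}(q)&a_1&k_{24}(q)&a_2\\ \hline
Sz(q),\ {}^2G_2(q)&\multicolumn{4}{c|}{a_i=b_i=q+1\pm\sqrt{pq}}\\
{}^2F_4(q),\ q\geqslant8&\multicolumn{4}{c|}{a_i=b_i=q^2+q+1\pm(q+1)\sqrt{2q}}\\ \hline
\end{array}$
\end{table}

In each row of Table \ref{tab:2}, the number $b_1$ is coprime to the other $b_i$. Interchanging the first two pairs if necessary, \emph{we assume that $b_1$ is odd}; no interchange is needed in row $(*)$. For each $i$, fix a prime divisor $r_i$ of $a_i$.

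\begin{lemma}\label{l:tori}
For each $i$, the group $L$ has a cyclic Hall subgroup of order $a_i>1$, and every prime adjacent in $GK(L)$ to a prime divisor of $a_i$ divides $b_i$. In particular:
\begin{enumerate}
\item[(i)] $r_1$ is adjacent neither to $2$ nor to $p$;
\item[(ii)] if $L$ is of the first kind, then the prime divisors of $a_1$ form a connected component of $GK(L)$;
\item[(iii)] if $L$ is of the second kind, then $r_1$ and $r_i$ have no common neighbor for $i>1$, and the set $\{r_1,r_2,p\}$, or $\{r_1,r_2,r_3\}$ in row $(*)$, is a coclique.
\end{enumerate}
\end{lemma}

\begin{proof}
This follows from the orders of maximal tori and the adjacency criteria in \cite{VV05,VV11}; for (ii), see also \cite{Wil}.
\end{proof}

\begin{lemma}\label{l:s0}
Let $L$ be of the first kind and $s=s_0$. Then $s$ is not a cyclic prime of $L$. If $1<s^j\leqslant|L|_s$ and $s^j\equiv1\pmod{a_1}$, then $s^j=|L|_s$ and $s^2\in\omega(L)$.
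\end{lemma}

\begin{proof}
The first claim is clear. For the second, it suffices to show that the congruence is possible only for $L_2(q)$ with $q\geqslant7$ a Mersenne prime, $L_3(5)$ and $S_4(3)$, where $s^j=q+1$, $32$ and $81$ respectively.

If $s=2$, then $|L|_2<3a_1+1$, so $2^j=a_1+1$. For $L_2(q)$, this number is a power of $2$ dividing $|L|$ only if $q$ is a Mersenne prime. For $L_3(q)$, both $q-1$ and $q^2+q+2$ must be powers of $2$, whence $q=5$.

If $s$ is odd, then $s^j\geqslant2a_1+1$. This exceeds $|L|_s$ for $L_3(q)$, for $S_4(q)$ with $q>3$, and for ${}^3D_4(q)$ with $q>2$. For $U_3(q)$, Zsigmondy's theorem gives $p^j\geqslant q^6>|L|_p$. The nine remaining groups are checked directly.
\end{proof}

We call a number $k$ \emph{admissible} if $k=a_1$ or if $k$ is the order of a cyclic Hall subgroup of $L$ and $(k,b_1)=1$. Admissible numbers are odd, and all $a_i$ are admissible.

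\begin{table}[ht]
\caption{Small groups}\label{tab:3}
\centering\small\renewcommand{\arraystretch}{1.2}
$\begin{array}{|l|l||l|l|}\hline
\rho(L)&L&\rho(L)&L\\ \hline
5&L_2(9),\ S_4(3)&7,17&L_4(4),\ O_8^-(2)\\
7&U_3(3),\ U_3(5),\ S_6(2),\ O_8^+(2)&11,17&O_{10}^-(2)\\
11&U_5(2)&13,17&U_4(4),\ F_4(2)\\
13&{}^3D_4(2),\ {}^2F_4(2)'&17,19&U_9(2),\ {}^2E_6(2)\\
17&S_8(2)&11,31&S_{10}(2),\ O_{12}^+(2)\\
5,7&L_3(4),\ L_4(2),\ U_4(3)&13,31&S_{12}(2),\ O_{12}^-(2)\\
5,13&L_4(3)&17,31&O_{10}^+(2)\\
7,11&U_6(2)&19,31&U_{10}(2)\\
7,13&U_4(5),\ S_6(3),\ O_7(3),&7,41&U_6(4)\\
&S_6(4),\ O_8^+(3),\ O_8^+(4),&13,43&O_{14}^-(2)\\
&G_2(3),\ G_2(4)&17,43&U_8(2)\\ \hline
\end{array}$
\end{table}

\begin{lemma}\label{l:large}
If $L$ does not appear in Table \ref{tab:3}, then there is an admissible number $k$ such that
\begin{equation}\label{e:large}
k>2\nu_2(L)-3\quad\text{and}\quad k>2\nu_s(L)+1\ \text{ for all odd primes }s.
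\end{equation}
Moreover, we can take $k\neq19$ if $11^8$ divides $|L|$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:artin}, both claims hold as soon as
\begin{equation}\label{e:crude}
k>\log_2|L|+1.
\end{equation}

Let $L$ be classical. As in the tables, $n$ denotes the dimension of a linear or unitary group and the rank of a symplectic or orthogonal one, so $|L|<q^{2n^2+n}$. Let $n/2<m\leqslant n$. Then $k_m(\varepsilon q)$ is admissible for $L_n^\varepsilon(q)$ if $m\geqslant3$. For the other types, $k_{2m}(q)$ and, for odd $m$, also $k_m(q)$ are admissible whenever they divide $|L|$.

If $n\geqslant14$, let $m$ be the largest prime less than $n$. We obtain an admissible $k\geqslant q^m/(q+1)^2$. It satisfies \eqref{e:crude}, because either $m=13$ and $n\leqslant17$, or $m\geqslant17$ and $n<2m$.

For the remaining groups, the largest admissible $k$ satisfies \eqref{e:crude} in the following ranges, where $\Phi_e$ is the $e$th cyclotomic polynomial:
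\[
\begin{array}{l|l|l}
L&k\text{ is at least}&\text{range}\\ \hline
7\leqslant n\leqslant13&\Phi_{14}(q)/7&q\geqslant5\\
n=5,6&\Phi_{10}(q)/5&q\geqslant7\\
n\leqslant4,\ L\neq L_2(q)&\Phi_6(q)/3&q\geqslant23\\
L_2(q)&(q-1)/2&q\geqslant37\\
\text{exceptional}&\max_i a_i&q\geqslant9
\end{array}
\]
For the finitely many groups outside these ranges, we substitute the largest admissible $k$ into \eqref{e:large}. The inequalities fail only for the groups in Table \ref{tab:3}. Among the tightest other cases are $L_6(2)$, $U_5(4)$, $U_7(2)$, $O_8^+(8)$, $E_6(2)$, $E_7(2)$, where $k=31$, $41$, $43$, $73$, $73$, $127$ and $\nu_2(L)=15$, $20$, $21$, $36$, $36$, $63$ respectively. The value $k=19$ is needed only for $L_2(19)$, $L_3(7)$ and $U_3(8)$, whose orders are coprime to $11$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

The theorem is trivial for abelian $L$. By Theorem B, we may therefore assume that $L$ is of Lie type in characteristic $p$, and we keep the notation of the previous section. By Lemmas \ref{l:defect} and \ref{l:block},
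\begin{equation}\label{e:vo}
\Vo(G)=\Vo(L)=\omega(L)\setminus\{1\}.
\end{equation}

\begin{lemma}\label{l:same}
Every cyclic prime $r$ of $L$ is a cyclic prime of $G$ and has the same neighbors in $GK(G)$ and $GK(L)$. Also $O_r(G)=1$.
\end{lemma}

\begin{proof}
By \eqref{e:vo}, both $r$ and $|G|_r=|L|_r$ belong to $\Vo(G)$. It remains to apply Lemma \ref{l:cyclic} and \eqref{e:vo}.
\end{proof}

Thus statements (i)--(iii) of Lemma \ref{l:tori} hold for $GK(G)$ as well.

\begin{lemma}\label{l:nonsolvable}
The group $G$ has a series \eqref{e:series}.
\end{lemma}

\begin{proof}
By \cite{Vas}, a nonsolvable group has such a series if $2$ is nonadjacent to some odd prime in its prime graph. The prime $r_1$ has this property, so we only need to show that $G$ is nonsolvable.

Assume the contrary. Then $GK(G)$ has no coclique of size $3$ by the theorems of Hall and Higman \cite{Hig}. Hence $L$ is of the first kind and $GK(G)$ is disconnected. By the Gruenberg--Kegel theorem \cite{Wil}, $G$ is a Frobenius or $2$-Frobenius group with two components. The order of the Fitting subgroup $F$ of $G$ is coprime to $a_1$ by Lemma \ref{l:same}. It follows that a cyclic subgroup $T$ of order $a_1$ acts fixed-point-freely on $F$, and that $G/F$ is either isomorphic to $T$ or a Frobenius group with kernel $TF/F$ and cyclic complement.

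Let $s=s_0$. If $s\notin\pi(F)$, then this complement contains an element of order $|G|_s$. Such an element is vanishing, since it lies outside the Frobenius kernel. Then $s$ is a cyclic prime of $L$ by \eqref{e:vo}, which is not the case.

So $O_s(G)\neq1$. A minimal nontrivial $T$-invariant subgroup of $O_s(G)$ is elementary abelian of order congruent to $1$ modulo $a_1$. By Lemma \ref{l:s0}, it is a Sylow $s$-subgroup of $G$, and yet $s^2\in\omega(L)\subseteq\omega(G)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{l:where}
We have $r_1\in\pi(S)$, and all admissible numbers are coprime to $|K|$. If $S$ is not of Lie type, or if it is of Lie type in characteristic $p$, then no chief factor of $G$ below $K$ is $N$-central.
\end{lemma}

\begin{proof}
The prime divisors of $a_1$ are nonadjacent to $2$, so they lie in $\pi(S)\setminus\pi(K)$ by (i) and (ii) of Lemma \ref{l:position}. The prime divisors of any other admissible number are nonadjacent to $r_1$, so they do not divide $|K|$ by Lemma \ref{l:position}(i).

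Suppose that an $s$-chief factor below $K$ is $N$-central. Then $s$ divides none of the $a_i$, and $s$ is adjacent to every $r_i$ lying in $\pi(S)$. By Lemma \ref{l:tori}, the group $L$ is of the second kind and $r_i\notin\pi(H)$ for all $i>1$. Lemma \ref{l:position}(ii) now shows that $S$ is of Lie type. It also rules out row $(*)$, where $r_2$ and $r_3$ are nonadjacent. In the other rows $r_2$ is nonadjacent to $p$, so the characteristic of $S$ is not $p$.
\end{proof}

\begin{lemma}\label{l:vgroup}
If $S$ is of Lie type in characteristic $v$ and $K$ is a $v$-group, then all chief factors of $G$ below $K$ are $N$-central.
\end{lemma}

\begin{proof}
Otherwise $|K|\cdot|S|_v^2\geqslant|\Aut S|$ by Lemmas \ref{l:position}(iv) and \ref{l:defining}. Then
\[
|L|_v^2\geqslant|K|^2|S|_v^2\geqslant|K|\cdot|\Aut S|\geqslant|G|=|L|,
\]
contrary to Lemma \ref{l:artin}.
\end{proof}

\begin{lemma}\label{l:generic}
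If $L$ does not appear in Table \ref{tab:3}, then all chief factors of $G$ below $K$ are $N$-central.
\end{lemma}

\begin{proof}
Let $k$ be as in Lemma \ref{l:large}. Since $k\in\omega(G)$ and $(k,|K|)=1$, the group $G/K$ has a cyclic Hall subgroup of order $k$.

Suppose that a chief factor $V$ of order $v^d$ below $K$ is not $N$-central. Then $d\leqslant\nu_v(L)-\nu_v(S)$. As $4$ divides $|S|$, the inequalities \eqref{e:large} give $k>2d+1$. The exceptional case of Lemma \ref{l:cross} cannot occur, because there $k=19$ and $11^8$ divides $|L|$. Hence $S$ is of Lie type in characteristic $v$. In particular, every chief factor below $K$ of order coprime to $v$ is $N$-central.

If $v=p$, then $K$ is a $p$-group by Lemma \ref{l:where}, and this contradicts Lemma \ref{l:vgroup}.

Let $v\neq p$. The prime $p$ is nonadjacent to some other prime of $\pi(S)$, namely to $r_1$, or to $2$ if $p=r_1$. So no $p$-chief factor below $K$ is $N$-central, and therefore $p\notin\pi(K)$. Thus $|L|_p$ divides $|\Aut S|$. Since $|\pi(S)|\geqslant3$, Lemma \ref{l:defining} yields
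\[
|L|_v\geqslant|V|\cdot|S|_v\geqslant|\Aut S|/|S|_v\geqslant2|L|_p,
\]
which contradicts Lemma \ref{l:artin}.
\end{proof}

\begin{lemma}\label{l:small}
If $L$ appears in Table \ref{tab:3}, then $K=1$.
\end{lemma}

\begin{proof}
All primes of $\pi(L)$ are at most $43$, so $S$ can be found, together with its order, in Zavarnitsine's list \cite{Zav}. By \cite{Atlas,VV05}, the set $\rho=\rho(L)$ in Table \ref{tab:3} is a coclique of cyclic primes, some member of $\rho$ is nonadjacent to $2$, and no prime is adjacent to all members of $\rho$.

The list shows that $S$ has no field automorphism of prime order greater than $5$, and none of order $5$ when $5\in\rho$. Using Lemma \ref{l:position}, we conclude that $\rho\subseteq\pi(S)\setminus\pi(K)$ and that no chief factor below $K$ is $N$-central.

Assume that $K\neq1$, and let $V$ be a chief factor of order $s^d$ below $K$. For $r\in\rho$, let $e_r$ be the multiplicative order of $s$ modulo $r$. Then:
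\begin{enumerate}
\item[(a)] $e_r\leqslant d$, since $S$ is a section of $GL(V)$;
\item[(b)] $e_r$ divides $d$ if $r$ is nonadjacent to $s$, since elements of order $r$ then act fixed-point-freely on $V$;
\item[(c)] $d\leqslant\nu_s(L)-\nu_s(S)$, where $\nu_2(S)\geqslant2$, and $\nu_3(S)\geqslant1$ unless $S$ is a Suzuki group.
\end{enumerate}
For most $L$, no prime $s$ meets these conditions. For example, if $L=U_8(2)$, then $|L|=2^{28}3^95^2\cdot7\cdot11\cdot17\cdot43$. Here (b) requires $56\mid d$ for $s=2$, while $e_{17}=16$ for $s=3,5,7,11$. The same calculation for all groups in Table \ref{tab:3} leaves only the following possibilities:
\begin{align*}
s=2:\quad& L=U_3(3),\ S_4(3),\ S_6(2),\ S_8(2),\ S_{10}(2),\ S_{12}(2),\\
&\phantom{L={}}S_6(4),\ O_8^+(2),\ O_8^+(4),\ O_{12}^+(2);\\
s=3:\quad& L={}^3D_4(2),\ S_6(3),\ O_7(3),\ O_8^+(3).
\end{align*}

In each case $s$ is determined by $L$, so $K$ is an $s$-group. Hence $|S|$ is a proper divisor of $|L|$, and $|L|/|L|_s$ divides $|\Aut S|$. By Lemma \ref{l:vgroup}, the group $S$ is not of Lie type in characteristic $s$. According to \cite{Zav}, only two pairs $(L,S)$ satisfy these requirements.

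The first is $(S_6(2),A_9)$. Here $|K|\leqslant8$, but $A_9$ is not a section of $GL_3(2)$. The second is $(O_8^+(3),G_2(4))$. Here $|K|=3^9$, whereas (b) with $r=7$ shows that $6$ divides $\nu_3(K)$. Thus $K=1$.
\end{proof}

We can now complete the proof. By Lemmas \ref{l:generic} and \ref{l:small}, every chief factor of $G$ below $K$ is $N$-central.

Suppose that $S$ is not of Lie type. Then $K=1$ by Lemma \ref{l:where}, so $|L|$ is equal to $|S|$ or $2|S|$. If $S=A_m$, then $m!/2\leqslant|L|<|L|_p^3\leqslant8^{m-1}$, and so $m\leqslant17$. Thus $S$ is either sporadic or one of $A_7,A_9,A_{10},\dots,A_{17}$. By \cite{Zav}, for none of these groups is $|S|$ or $2|S|$ the order of a simple group of Lie type. Therefore $S$ is of Lie type.

By Lemmas \ref{l:tori} and \ref{l:same}, no noncyclic prime of $G$ is adjacent to all the $r_i$. So $N\cap K=1$ by Theorem \ref{t:vertex}(i). Theorem \ref{t:vertex}(ii) together with \eqref{e:vo} now gives $\omega(G)=\omega(L)$, and $G\simeq L$ by Theorem A. This proves Theorem \ref{t:main}.

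\end{document}
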